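\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\ball}{\mathbb{B}}
\newcommand{\ga}{\Gamma}
\renewcommand{\d}{{\rm d}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\SL}{\mathsf{ShortLex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting subgraphs with fellow projections]{Counting subgraphs with fellow projections in fftp graphs}
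\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group act with finitely many orbits of vertices on a locally finite graph with the falsification by fellow traveler property (fftp). We prove that the number of translates of a subgraph meeting a ball has an $\N$-rational generating function whenever the subgraph has fellow projections. This removes the hypotheses of bounded projections and vertex-transitivity from a theorem of Antol\'in. The method also counts double cosets: for two quasi-convex subgroups of a hyperbolic group, the double coset growth series is rational, with a denominator independent of the subgroups. Fellow projections cannot be replaced by convexity: we give an fftp Cayley graph of $F_2\times F_2$ and a convex subgroup whose Schreier graph has irrational growth.
\end{abstract}

\maketitle

\section{Introduction}

Cannon \cite{Cannon} proved that cocompact discrete groups of isometries of $\mathbb H^n$ have rational growth series, by showing that the distance to the identity is governed by finitely many local patterns. The same method applies to all hyperbolic groups \cite{Gromov}. Epstein, Iano-Fletcher and Zwick \cite{EIZ} counted copies of a finite subgraph, in place of vertices, in geodesically automatic groups. Calegari and Fujiwara \cite{CalFuj} did so in vertex-transitive hyperbolic graphs.

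Neumann and Shapiro \cite{NS} isolated a condition that suffices for Cannon's argument, the \emph{falsification by fellow traveler property} (fftp): each non-geodesic path stays uniformly close to a shorter path with the same endpoints. It holds for suitable generating sets of virtually abelian groups \cite{NS}, Garside groups \cite{Holt}, Dyer groups \cite{Howarth}, and groups hyperbolic relative to fftp subgroups \cite{AC}. Antol\'in \cite{Antolin} brought these lines together by counting translates of possibly infinite subgraphs of vertex-transitive fftp graphs. The aim of this paper is to strengthen his theorem and to show where it stops. We begin with his definitions.

Let $\ga$ be a connected, locally finite graph with base vertex $v_0$, let $G\leqslant\Aut(\ga)$, and let $Z$ be a non-empty subgraph. We say that $Z$ has \emph{$G$-proper embeddings} if each vertex lies in only finitely many translates $gZ$. A \emph{$(G,Z)$-geodesic} is a shortest path from $v_0$ to some translate of $Z$. Let $g_{(G,Z)}(n)$ be the number of $(G,Z)$-geodesics of length at most $n$, and put
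$$e_{(G,Z)}(n)=\sharp\{gZ\mid gZ\subseteq\ball_{v_0}(n)\},\qquad i_{(G,Z)}(n)=\sharp\{gZ\mid gZ\cap\ball_{v_0}(n)\neq\emptyset\},$$
where $\ball_{v_0}(n)$ is the ball of radius $n$ about $v_0$.

\begin{defn}
Let $\pi_Z(v)$ be the set of vertices of $Z$ nearest to $v$. The subgraph $Z$ has \emph{$M$-fellow projections} if, for adjacent vertices $u$ and $v$, each point of $\pi_Z(v)$ is within distance $M$ of some point of $\pi_Z(u)$. It has \emph{$M$-bounded projections} if, for adjacent $u$ and $v$, the set $\pi_Z(u)\cup\pi_Z(v)$ has diameter at most $M$. It is \emph{convex} if it contains all the vertices of every geodesic with endpoints in $Z$.
\end{defn}

Suppose that $\ga$ is fftp, $G$ is vertex-transitive and $Z$ has $G$-proper embeddings. By \cite[Theorem A]{Antolin}, the generating functions of $g_{(G,Z)}$ and $e_{(G,Z)}$ are rational if $Z$ has fellow projections, and that of $i_{(G,Z)}$ is rational if $Z$ has \emph{bounded} projections. The last series is the one that counts infinite subgraphs. Its extra hypothesis already fails for a line in the triangular tiling of the plane. We remove that hypothesis, we allow several orbits of vertices, and we obtain $\N$-rationality (see Section \ref{sec:not}).

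\begin{thmx}\label{thm:A}
Let $\ga$ be a connected, locally finite fftp graph, and let $G\leqslant\Aut(\ga)$ have finitely many orbits of vertices. If $Z$ has $G$-proper embeddings and fellow projections, then the series
$$\sum_{n\geq0}g_{(G,Z)}(n)t^n,\qquad \sum_{n\geq0}e_{(G,Z)}(n)t^n,\qquad \sum_{n\geq0}i_{(G,Z)}(n)t^n$$
are $\N$-rational. In particular they are rational functions.
\end{thmx}

In \cite{Antolin} a translate is counted through its points nearest to $v_0$, and bounded projections are needed to see all these points at once. We instead follow the distance function of the translate outwards, and select one shortest path from $v_0$ to each translate. This uses less than fftp. The full statement is Theorem \ref{thm:A+}, which also covers every convex subgraph with proper embeddings in a weakly modular graph (Corollary \ref{cor:wm}).

When $Z$ is a subgroup $H$ in a Cayley graph $\ga(G,X)$, the function $i_{(G,H)}$ is the growth function of the Schreier coset graph $\ga(G,H,X)$. Given an order on $X$, let $\SL(G/H,X)$ be the set of shortlex least representatives of the left cosets of $H$.

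\begin{thmx}\label{thm:B}
Let $X$ be a finite symmetric generating set of a group $G$ such that $\ga(G,X)$ is fftp, and let $H\leqslant G$ have fellow projections. Then:
\begin{enumerate}
\item $\SL(G/H,X)$ is a regular language for every order on $X$;
\item the growth series of $\ga(G,H,X)$ is $\N$-rational.
\end{enumerate}
\end{thmx}

For trivial $H$, item (1) is a recent theorem of Asencio-Mart\'in and L\'opez-Larios \cite{AL}. For shortlex automatic groups and subgroups with bounded projections it is \cite[Proposition 6.3]{Antolin}; see also Redfern \cite{Redfern} for hyperbolic groups. Item (2) was known under bounded projections \cite{Antolin}, and rationality was known for all subgroups of virtually abelian groups \cite{Evetts}.

One can go on to replace the base vertex by a second subgroup. For a double coset $D=HgK$, let $|D|$ be the least length of an element of $D$, and let $\nu(D)=|H\cap gKg^{-1}|$. The study of double coset growth was proposed by de la Harpe \cite[p.~209]{Harpe}. Gitik and Rips \cite{GR} and Han, Yang and Zou \cite{HYZ} estimated it in hyperbolic groups and in groups with contracting elements, and Chinello \cite{Chinello} studied rationality for parabolic subgroups of Coxeter groups. We have not found the following in the literature, even for hyperbolic groups. Contracting subgroups (Definition \ref{def:contracting}) include finite subgroups, quasi-convex subgroups of hyperbolic groups and peripheral subgroups of relatively hyperbolic groups.

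\begin{thmx}\label{thm:C}
Let $X$ be a finite symmetric generating set of a group $G$.
\begin{enumerate}
\item Suppose that $\ga(G,X)$ is fftp, that $H\leqslant G$ is contracting and that $K\leqslant G$ has fellow projections. Then $\nu(D)<\infty$ for all but finitely many $D\in H\backslash G/K$, and $\sum_D t^{|D|}/\nu(D)$ is rational, where $1/\infty=0$. In particular, $\sum_D t^{|D|}$ is rational if $H$ or $K$ is torsion-free.
\item If $G$ is hyperbolic, there is a non-zero $Q_X\in\Z[t]$ such that $Q_X(t)\sum_{D\in H\backslash G/K}t^{|D|}$ is a polynomial for all quasi-convex subgroups $H$ and $K$.
\end{enumerate}
\end{thmx}

The case $H=1$ of (2) is \cite[Theorem C(1)]{Antolin}.

It is natural to hope that Theorem \ref{thm:A} holds for every convex subgraph, with no assumption on projections, and that Theorem \ref{thm:C} holds for any two subgroups with bounded projections. Both statements are false.

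\begin{thmx}\label{thm:D}
Let $F$ be the free group of rank two and let $G=F\times F$.
\begin{enumerate}
\item There are an fftp Cayley graph $\ga(G,X)$ and a convex subgroup $H$ such that the growth series of $\ga(G,H,X)$ is algebraic but not rational.
\item There are an fftp Cayley graph $\ga(G,X')$ and a convex subgroup $H'$ with bounded projections such that $\sum_{D\in H'\backslash G/H'}t^{|D|}$ is transcendental.
\end{enumerate}
\end{thmx}

Two questions are left open. First, \cite[Theorem 3.5]{Antolin} states a version in which fftp is assumed only relative to a regular family of paths. Our argument needs control of all shortest paths, and we make no claim in that setting. Second, we do not know whether the weights in Theorem \ref{thm:C}(1) can always be removed when both subgroups have torsion.

\section{Notation and conventions}\label{sec:not}

Graphs are connected and locally finite. An edge $e$ is oriented from $e_-$ to $e_+$ and has an inverse $e^{-1}$. A path $p$ has endpoints $p_-,p_+$, length $\ell(p)$ and vertices $p(0),p(1),\dots$, where $p(i)=p_+$ for $i\geq\ell(p)$. The combinatorial metric is $\d$. Constants such as $M$, $C$ and $\delta$ are positive integers.

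Two paths $p,q$ \emph{asynchronously $M$-fellow travel} if there are non-decreasing maps $\phi,\psi\colon\N\to\N$ with $\d(p(i),q(\phi(i)))\leq M$ and $\d(p(\psi(i)),q(i))\leq M$ for all $i$. A graph is \emph{$M$-fftp} if each non-geodesic path asynchronously $M$-fellow travels with a shorter path having the same endpoints.

For a subgraph $W$ we write $f_W(v)=\d(v,W)$. An edge $e$ is \emph{$W$-ascending} if $f_W(e_+)=f_W(e_-)+1$, and \emph{$W$-descending} if $e^{-1}$ is $W$-ascending. A path is ascending or descending if all its edges are. Such paths are geodesics. The shortest paths from $v$ to $W$ are exactly the $W$-descending paths from $v$ that end in $W$.

The Cayley graph $\ga(G,X)$ has edges from $g$ to $gx$, and the Schreier graph $\ga(G,H,X)$ has edges from $Hg$ to $Hgx$, for $x\in X$. We identify a subset of $G$ with the subgraph of $\ga(G,X)$ that it spans.

\subsection{Regular languages and \texorpdfstring{$\N$}{N}-rational series}
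A language is \emph{regular} if it is the set of labels of the paths in a finite labelled digraph that go from one given set of vertices to another. A series is \emph{$\N$-rational} if it has the form $\sum_n(\mathbf u^T\mathbf A^n\mathbf v)t^n$, where the square matrix $\mathbf A$ and the vectors $\mathbf u,\mathbf v$ have entries in $\N$. Its product with $\det(I-t\mathbf A)$ is then a polynomial. The $\N$-rational series are closed under sums and products. They include $t$, $1/(1-t)$ and the growth series of regular languages \cite{BR}.

\section{Labelling paths in quasi-transitive graphs}\label{sec:paths}

Let $G\leqslant\Aut(\ga)$ have finitely many orbits of vertices. We adapt the labelling of paths from \cite[Section 3]{Antolin}. Fix a set $O\ni v_0$ of orbit representatives, and let $X$ be the finite set of edges with initial vertex in $O$. For each $x\in X$, choose $\omega(x)\in O$ and $\theta(x)\in G$ with $x_+=\theta(x)\omega(x)$. Extend $\theta$ to a monoid homomorphism $X^*\to G$.

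A word $w=x_1\cdots x_n$ is \emph{admissible from $o\in O$} if $(x_1)_-=o$ and $(x_{i+1})_-=\omega(x_i)$ for $1\leq i<n$. It defines the path $p_w$ from $o$ whose $i$th edge is $\theta(x_1\cdots x_{i-1})x_i$. The automorphism $\theta(x_1\cdots x_i)$ maps the edges leaving $\omega(x_i)$ bijectively to those leaving $p_w(i)$. Hence $w\mapsto p_w$ is a bijection from the words admissible from $o$ to the paths starting at $o$.

In a Cayley graph of $G$ we take $O=\{1\}$ and $\theta(x)=x$, which gives the usual labelling.

\subsection{Stable intervals}
For vertices $u,v$ put
$$\eps_Z(v,u)=f_Z(v)+\d(v,u)-f_Z(u)\geq0.$$
This number vanishes exactly when $v$ lies on a shortest path from $Z$ to $u$.

\begin{defn}
A subgraph $Z$ has \emph{$M$-stable intervals} if for all vertices $u,v$ there is a vertex $y$ with $\eps_Z(y,u)=0$ and $\d(v,y)\leq M\eps_Z(v,u)$. We say that \emph{the vertices of $\ga$ have $M$-stable intervals} if this holds whenever $Z$ is a single vertex.
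\end{defn}

If $Z$ has $M$-stable intervals, then the definition and the triangle inequality give
\begin{equation}\label{eq:gate}
\eps_Z(v,u)\leq k\quad\Longrightarrow\quad f_Z(u)=\min_{y\in\ball_v(Mk)}\big(f_Z(y)+\d(y,u)\big).
\end{equation}
Item (2) of the next lemma is a variant of \cite[Lemma 5.1]{Antolin}.

\begin{lem}\label{lem:stable}
Let $Z$ be a subgraph of $\ga$.
\begin{enumerate}
\item If $\ga$ is $M$-fftp, then its vertices have $M$-stable intervals.
\item If the vertices of $\ga$ have $M$-stable intervals and $Z$ has $M$-fellow projections, then $Z$ has $M(M+1)$-stable intervals.
\item If $Z$ has $M$-stable intervals, then for all vertices $z\in Z$ and $u\in\ga$,
$$\d(z,\pi_Z(u))\leq 2M\big(\d(z,u)-f_Z(u)\big).$$
In particular, $\d(z,\pi_Z(u))\leq4M\d(u,v)$ if $z\in\pi_Z(v)$, so $Z$ has fellow projections.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Join a vertex $z$ to $v$, and $v$ to $u$, by geodesics. At most $\eps_z(v,u)$ applications of fftp turn this path into a geodesic from $z$ to $u$. At each step, every vertex of the old path is within distance $M$ of the new one.

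(2) Let $\eps=\eps_Z(v,u)$ and $z\in\pi_Z(v)$, so that $\d(z,u)-f_Z(u)\leq\eps$. A geodesic from $z$ to $u$ therefore has at most $\eps$ edges that are not $Z$-ascending. If an edge $e$ is ascending, then $\pi_Z(e_-)\subseteq\pi_Z(e_+)$. Using fellow projections on the other edges, we find $z'\in\pi_Z(u)$ with $\d(z,z')\leq M\eps$. Then
$$\eps_{z'}(v,u)=\d(z',v)+\d(v,u)-f_Z(u)\leq(M+1)\eps.$$
So $v$ is within distance $M(M+1)\eps$ of a geodesic from $z'$ to $u$, and this geodesic is a shortest path from $Z$ to $u$.

(3) Put $\eps=\eps_Z(z,u)=\d(z,u)-f_Z(u)$. Take $y$ with $\eps_Z(y,u)=0$ and $\d(z,y)\leq M\eps$. Any $z'\in\pi_Z(y)$ lies in $\pi_Z(u)$ and satisfies $\d(y,z')\leq\d(y,z)$. Hence $\d(z,z')\leq2M\eps$. If $z\in\pi_Z(v)$, then $\eps\leq2\d(u,v)$.
\end{proof}

Thus, in an fftp graph, a subgraph has stable intervals if and only if it has fellow projections. Theorem \ref{thm:A} is therefore a special case of the following.

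\begin{thm}\label{thm:A+}
Let $G\leqslant\Aut(\ga)$ have finitely many orbits of vertices, and let $Z$ have $G$-proper embeddings and stable intervals. Then:
\begin{enumerate}
\item the words labelling $(G,Z)$-geodesics form a regular language, and $\sum_n g_{(G,Z)}(n)t^n$ is $\N$-rational;
\item $\sum_n i_{(G,Z)}(n)t^n$ is $\N$-rational;
\item if the vertices of $\ga$ also have stable intervals, then $\sum_n e_{(G,Z)}(n)t^n$ is $\N$-rational.
\end{enumerate}
\end{thm}

\section{Types and the digraph of futures}\label{sec:types}

\begin{hyp}\label{hyp}
The group $G\leqslant\Aut(\ga)$ has finitely many orbits of vertices, and paths are labelled as in Section \ref{sec:paths}. The subgraph $Z$ has $G$-proper embeddings and $M$-stable intervals. We write $\cZ=\{gZ\mid g\in G\}$.
\end{hyp}

We assume this throughout the section. Every $W\in\cZ$ has $M$-stable intervals, and only finitely many $W\in\cZ$ meet any given ball.

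\subsection{Predictable markings}

\begin{defn}
A \emph{marking} is a $G$-equivariant map $\lambda$ from $V\ga\times\cZ$ to some $G$-set, such that $\lambda(v,\cdot)$ takes finitely many values for each $v$. A marking $\mu$ \emph{predicts} $\lambda$ if the following holds: whenever $\mu(v,W)=\mu(v,W')$ and $q$ is a path from $v$ that is ascending for both $W$ and $W'$, we have $\lambda(q_+,W)=\lambda(q_+,W')$. We call $\lambda$ \emph{predictable} if some marking predicts it.
\end{defn}

The basic marking is Cannon's \emph{$N$-type}, taken here with respect to $W$ rather than a base vertex:
$$\kappa_N(v,W)\colon\ball_v(N)\to\{-N,\dots,N\},\qquad u\mapsto f_W(u)-f_W(v).$$
Note that $\kappa_1(v,W)$ determines which edges at $v$ ascend and which descend. The next lemma is our form of the argument of \cite{Cannon,NS}.

\begin{lem}\label{lem:cannon}
The marking $\kappa_{2MN}$ predicts $\kappa_N$.
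\end{lem}

\begin{proof}
Let $q$ be a $W$-ascending path from $v$ and let $u\in\ball_{q_+}(N)$. Since $\eps_W(v,q_+)=0$, we have $\eps_W(v,u)\leq2N$. By \eqref{eq:gate},
$$\kappa_N(q_+,W)(u)=\min_{y\in\ball_v(2MN)}\big(\kappa_{2MN}(v,W)(y)+\d(y,u)\big)-\ell(q).\qedhere$$
\end{proof}

Lemma \ref{lem:cannon} enlarges the radius, so it does not by itself give a recursion. We obtain one by recording everything that is predicted. Given a marking $\lambda$, the \emph{future} $\Phi(v,W)$ is the function
$$q\longmapsto\big(\kappa_1(q_+,W),\lambda(q_+,W)\big),$$
whose domain is the set of $W$-ascending paths $q$ starting at $v$. The map $\Phi$ is $G$-equivariant, and it has two properties.
\begin{enumerate}
\item[($\Phi$1)] $\Phi(v,W)$ determines $\kappa_1(v,W)$ and $\lambda(v,W)$, by evaluation at the trivial path.
\item[($\Phi$2)] For an edge $e$, the future $\Phi(e_-,W)$ determines whether $e$ is $W$-ascending. If it is, then $\Phi(e_+,W)$ is the function $q\mapsto\Phi(e_-,W)(eq)$, defined on those $q$ for which the right-hand side is defined.
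\end{enumerate}

\begin{lem}\label{lem:finite}
If $\lambda$ is predictable, then $\Phi(v,\cdot)$ takes finitely many values for each $v$.
\end{lem}

\begin{proof}
Let $\mu$ predict $\lambda$. Suppose that $W$ and $W'$ have the same values of $\mu$ and of $\kappa_{2M}$ at $v$. If a path $q$ from $v$ is ascending for both, then $\lambda$ and $\kappa_1$ agree at $q_+$, so the same edges at $q_+$ are ascending for both. By induction on length, $W$ and $W'$ have the same ascending paths from $v$, and $\Phi(v,W)=\Phi(v,W')$.
\end{proof}

\subsection{The digraph of futures}
Fix a predictable marking $\lambda$. For $o\in O$ and $W\in\cZ$, put $\sigma(o,W)=(o,\Phi(o,W))$ and call it a \emph{state over $o$}. By Lemma \ref{lem:finite}, the set $\cS$ of states is finite. Let $\Delta$ be the digraph on $\cS$ that has one edge labelled $x\in X$ from $s$ to $s'$ if, for some $W\in\cZ$,
$$x\text{ is $W$-descending},\qquad s=\sigma(x_-,W),\qquad s'=\sigma(\omega(x),\theta(x)^{-1}W).$$

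\begin{lem}\label{lem:lift}
Suppose that $\Delta$ has an edge labelled $x$ from $s$ to $s'$. If $W'\in\cZ$ satisfies $\sigma(\omega(x),W')=s'$, then $x$ is $\theta(x)W'$-descending and $\sigma(x_-,\theta(x)W')=s$.
\end{lem}

\begin{proof}
Let $W$ be as in the definition of the edge. By equivariance,
$$\Phi(x_+,\theta(x)W')=\theta(x)\Phi(\omega(x),W')=\theta(x)\Phi(\omega(x),\theta(x)^{-1}W)=\Phi(x_+,W).$$
Now apply ($\Phi$2) to the edge $x^{-1}$.
\end{proof}

For a state $s$ over $o$, let $\mathbf m(s)$ be the number of $W\in\cZ$ with $o\in W$ and $\sigma(o,W)=s$. It is finite because $Z$ has proper embeddings. Call $s$ \emph{terminal} if $\mathbf m(s)>0$.

\begin{prop}\label{prop:bij}
Let $s$ be a state over $o$, and let $w=x_1\cdots x_n$ be admissible from $o$. The number of $W\in\cZ$ such that $\sigma(o,W)=s$ and $p_w$ is a shortest path from $o$ to $W$ equals $\sum_\gamma\mathbf m(\gamma_+)$, where $\gamma$ runs over the paths in $\Delta$ that start at $s$ and have label $w$.
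\end{prop}

\begin{proof}
Put $o_0=o$ and $o_i=\omega(x_i)$. Given such a $W$, put $W_i=\theta(x_1\cdots x_i)^{-1}W$. Then $x_i$ is $W_{i-1}$-descending and $o_n\in W_n$. So the states $\sigma(o_i,W_i)$ form a path $\gamma$ labelled $w$, and $W_n$ is one of the $\mathbf m(\gamma_+)$ translates counted at its end.

Conversely, take a path $\gamma$ from $s$ labelled $w$ and a translate $W_n\ni o_n$ with $\sigma(o_n,W_n)=\gamma_+$. Put $W_{i-1}=\theta(x_i)W_i$. By Lemma \ref{lem:lift} and downward induction on $i$, each $x_i$ is $W_{i-1}$-descending and $\sigma(o_i,W_i)=\gamma(i)$. Hence $W=W_0$ has the required properties. The two constructions are mutually inverse.
\end{proof}

Now order $X$. Given $W$, call a shortest path $p_w$ from $o$ to $W$ \emph{preferred} if, in the notation of the last proof, each $x_i$ is the least $W_{i-1}$-descending edge at $o_{i-1}$. The letters are determined one after another, so there is exactly one preferred path from $o$ to each $W$.

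By ($\Phi$1), a state over $o$ determines the set of descending edges at $o$. Let $\Delta_0\subseteq\Delta$ consist of the edges whose label is the least descending edge of their initial state. In the bijection of Proposition \ref{prop:bij}, the path $p_w$ is preferred if and only if $\gamma$ lies in $\Delta_0$.

\begin{thm}\label{thm:count}
Assume Hypothesis \ref{hyp}, and let $\lambda$ be a predictable marking.
\begin{enumerate}
\item The labels of the shortest paths from $v_0$ to members of $\cZ$ form a regular language, and so do the labels of the preferred ones.
\item For each value $l$ of $\lambda(v_0,\cdot)$, the series $\sum_{W:\,\lambda(v_0,W)=l}t^{f_W(v_0)}$ is $\N$-rational.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:bij}, the two languages in (1) are the labels of the paths in $\Delta$, respectively $\Delta_0$, from a state over $v_0$ to a terminal state.

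Let $\mathbf A$ be the adjacency matrix of $\Delta_0$. Counting each translate by its preferred path gives, for a state $s$ over $v_0$,
$$\sharp\{W\in\cZ\mid f_W(v_0)=n,\ \sigma(v_0,W)=s\}=(\mathbf A^n\mathbf m)(s).$$
The state determines $\lambda(v_0,W)$, so (2) follows by summing over the appropriate states.
\end{proof}

\section{Proof of Theorem \ref{thm:A+}}

\subsection{Geodesics and intersections}
Apply Theorem \ref{thm:count} to a constant marking. Its first part gives Theorem \ref{thm:A+}(1). Its second part gives Theorem \ref{thm:A+}(2), because
$$\sum_{n\geq0}i_{(G,Z)}(n)t^n=\frac1{1-t}\sum_{W\in\cZ}t^{f_W(v_0)}.$$

\subsection{Embeddings}
If $Z$ is infinite, then $e_{(G,Z)}=0$. So let $Z$ be finite, of diameter $k$ in $\ga$, and suppose that the vertices of $\ga$ have $M$-stable intervals. Define markings
$$\lambda(v,W)=\max_{z\in W}\d(z,v)-f_W(v)\in\{0,\dots,k\}$$
and
$$\mu(v,W)=\big\{(\d(z,\cdot)-f_W(v))|_{\ball_v(Mk)}\ \big|\ z\in W\big\}.$$
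The functions in $\mu(v,W)$ take integer values between $-Mk$ and $Mk+k$, so $\mu(v,\cdot)$ has finitely many values.

Let $q$ be a $W$-ascending path from $v$, and let $z\in W$. Then
$$\eps_z(v,q_+)\leq f_W(v)+k+\ell(q)-f_W(q_+)=k.$$
Applying \eqref{eq:gate} to each vertex $z$ gives
$$\lambda(q_+,W)=\max_{\phi\in\mu(v,W)}\ \min_{y\in\ball_v(Mk)}\big(\phi(y)+\d(y,q_+)\big)-\ell(q).$$
Hence $\mu$ predicts $\lambda$. Since
$$\sum_{n\geq0}e_{(G,Z)}(n)t^n=\frac1{1-t}\sum_{l=0}^{k}t^l\sum_{W:\,\lambda(v_0,W)=l}t^{f_W(v_0)},$$
Theorem \ref{thm:count}(2) gives Theorem \ref{thm:A+}(3). This proves Theorems \ref{thm:A+} and \ref{thm:A}.\qed

\section{Schreier coset graphs and double cosets}

Let $\ga=\ga(G,X)$, with $G$ acting on the left. The translates of a subgroup are its left cosets, so every subgroup has $G$-proper embeddings.

\subsection{Shortlex coset transversals}

\begin{proof}[Proof of Theorem \ref{thm:B}]
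By Lemma \ref{lem:stable}, $H$ has stable intervals. The preferred path from $1$ to $gH$ is labelled by the shortlex least representative of $gH$, so (1) follows from Theorem \ref{thm:count}(1). The bijection $gH\mapsto Hg^{-1}$ preserves least length. Therefore $i_{(G,H)}(n)$ is the number of vertices in the ball of radius $n$ about $H$ in $\ga(G,H,X)$, and (2) follows from Theorem \ref{thm:A}.
\end{proof}

\subsection{Minima on a contracting set}

\begin{defn}\label{def:contracting}
A non-empty set $Y$ of vertices is \emph{$C$-contracting} if the following holds for all vertices $u,u'$ and all $\bar u\in\pi_Y(u)$, $\bar u'\in\pi_Y(u')$. If $\d(\bar u,\bar u')>C$, then each geodesic from $u$ to $u'$ passes within distance $C$ of $\bar u$ and within distance $C$ of $\bar u'$.
\end{defn}

Up to constants this is the usual notion of strong contraction \cite[Section 2]{ACT}. In this subsection a bar denotes an arbitrary choice of projection to $Y$. We need four standard consequences of the definition.

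\begin{lem}\label{lem:contr}
Let $Y$ be $C$-contracting.
\begin{enumerate}
\item[(a)] $\d(\bar u,\bar u')\leq\d(u,u')+2C$. In particular, $Y$ has bounded projections.
\item[(b)] If $\d(u,u')<\d(u,Y)-C$, then $\d(\bar u,\bar u')\leq C$.
\item[(c)] For $y\in Y$, we have $\d(u,y)\geq\d(u,\bar u)+\d(\bar u,y)-2C$.
\item[(d)] Each vertex of a geodesic with endpoints in $Y$ is within distance $2C$ of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Items (a) and (b) are immediate. For (c), either $\d(\bar u,y)\leq C$, and we use $\d(u,y)\geq\d(u,\bar u)$, or a geodesic from $u$ to $y$ passes within distance $C$ of $\bar u$. For (d), let $u$ lie on a geodesic from $y$ to $y'$. Adding (c) for $y$ and for $y'$ gives $\d(y,y')\geq2\d(u,\bar u)+\d(y,y')-4C$.
\end{proof}

The next proposition says that a high local minimum of $f_W$ on $Y$ is a global minimum, and that all the global minima are close to it.

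\begin{prop}\label{prop:min}
For all $C$ and $M$ there is $R$ with the following property. Let $Y$ be $C$-contracting and let $W$ have $M$-stable intervals. Let $y\in Y$ satisfy $f_W(y)\geq R$, and suppose that $f_W\geq f_W(y)$ on $Y\cap\ball_y(R)$. Then $f_W>f_W(y)$ on $Y\setminus\ball_y(R)$.
\end{prop}

\begin{proof}
Put $L=7C+4M(4C+1)$ and $R=4M(L+C)+5C+1$. Write $f=f_W$.

\emph{Step 1. If $z\in\pi_W(y)$, then $\d(\bar z,y)\leq4C$, and hence $\d(z,Y)\geq R-4C$.}
Suppose that $\d(\bar z,y)>4C$. Take the vertex at distance $4C+1$ from $y$ on a geodesic from $y$ to $\bar z$. By Lemma \ref{lem:contr}(d), there is $y'\in Y$ within distance $2C$ of it. Then $\d(y,y')\leq6C+1\leq R$, and Lemma \ref{lem:contr}(c) gives
$$f(y')\leq\d(z,\bar z)+\d(\bar z,y)-(4C+1)+2C\leq\d(z,y)-1<f(y).$$
This contradicts the hypothesis on $y$.

\emph{Step 2. If $u\in Y$ and $z\in\pi_W(u)$, then $\d(\bar z,y)\leq5C$.}
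Suppose not. By Lemma \ref{lem:contr}(d), there is a sequence $u=u_0,\dots,u_k=y$ in $Y$ with consecutive distances at most $4C+1$. By Lemma \ref{lem:stable}(3), we can choose $z_i\in\pi_W(u_i)$ with $z_0=z$ and consecutive distances at most $4M(4C+1)$. Choose projections $\bar z_i$, with $\bar z_0=\bar z$. By Step 1, $\d(\bar z_k,y)\leq4C$. Let $i<k$ be the last index with $\d(\bar z_i,y)>5C$. By Lemma \ref{lem:contr}(a), $\d(\bar z_i,y)\leq L$. By Lemma \ref{lem:contr}(c),
$$\d(z_i,\bar z_i)\leq f(u_i)-\d(\bar z_i,u_i)+2C\leq f(\bar z_i)+2C\leq f(y)+L+2C.$$
Hence $\d(z_i,y)-f(y)\leq2L+2C$. By Lemma \ref{lem:stable}(3), some $z'\in\pi_W(y)$ satisfies
$$\d(z',z_i)\leq4M(L+C)<R-5C\leq\d(z',Y)-C,$$
where the last inequality is Step 1. Lemma \ref{lem:contr}(b) and Step 1 now give $\d(\bar z_i,y)\leq C+4C$, a contradiction.

\emph{Step 3.} Let $u\in Y$ and $z\in\pi_W(u)$. By Step 2, $\bar z\in Y\cap\ball_y(R)$, so $\d(z,\bar z)\geq f(\bar z)\geq f(y)$. Therefore
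$$f(u)=\d(z,u)\geq\d(z,\bar z)+\d(\bar z,u)-2C\geq f(y)+\d(y,u)-7C.$$
Since $R\geq7C$, the proposition follows.
\end{proof}

\subsection{Rationality of double coset growth}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
By Lemma \ref{lem:stable}, Hypothesis \ref{hyp} holds with $Z=K$. Let $R$ be given by Proposition \ref{prop:min} for $Y=H$ and the left cosets $W$ of $K$. The minimum of $f_W$ on $H$ is $|HW|$. Let $\Min(W)\subseteq H$ be the set where it is attained. Only finitely many double cosets have length less than $R$, and they contribute a polynomial.

Let $D=HW_0$ have $|D|\geq R$, where $W_0=gK$. By Proposition \ref{prop:min}, $\Min(W_0)$ has diameter at most $R$. The stabilizer of $W_0$ in $H$ is $H\cap gKg^{-1}$, and it acts freely on $\Min(W_0)$. So $\nu(D)$ is finite.

Let $\cW$ be the set of cosets $W$ with $f_W(1)\geq R$ and $1\in\Min(W)$. The members of $\cW$ contained in $D$ are the cosets $h^{-1}W_0$ with $h\in\Min(W_0)$. Each of them arises from exactly $\nu(D)$ elements $h$, and satisfies $\Min(h^{-1}W_0)=h^{-1}\Min(W_0)$. Thus
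\begin{equation}\label{eq:double}
\sum_{W\in\cW,\ W\subseteq D}\frac{t^{f_W(1)}}{|\Min(W)|}=\frac{t^{|D|}}{\nu(D)}.
\end{equation}

Now let $f_W(1)\geq R$. By Proposition \ref{prop:min}, $W\in\cW$ if and only if $\kappa_R(1,W)\geq0$ on $H\cap\ball_1(R)$. In that case $\Min(W)$ is the zero set of $\kappa_R(1,W)$ in $H\cap\ball_1(R)$. Sum \eqref{eq:double} over $D$. Up to a polynomial, the left-hand side becomes a $\Q$-linear combination of the series in Theorem \ref{thm:count}(2) for $\lambda=\kappa_R$. This marking is predictable by Lemma \ref{lem:cannon}, so the sum is rational.

If $H$ or $K$ is torsion-free, then $\nu(D)=1$ whenever it is finite.
\end{proof}

\subsection{Hyperbolic groups}
Suppose now that $G$ is hyperbolic. Then $\ga$ is fftp \cite{Cannon,NS}, and quasi-convex subgroups are contracting \cite[Chapter 10]{CDP}. Fix $\delta$ such that each vertex on one side of a geodesic quadrilateral is within distance $\delta$ of a vertex on another side.

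To remove the weights we also record stabilizers. Put
$$S_N(v,W)=\{g\in G\mid gW=W,\ \d(v,gv)\leq N\},\qquad\lambda_N=(\kappa_N,S_N).$$
This is a marking, with $G$ acting on $S_N$ by conjugation. The idea for obtaining a common denominator goes back to \cite[Lemma 8.2]{EIZ} and is also used in \cite{Antolin}.

\begin{lem}\label{lem:hyp}
Let $W$ be a left coset of a $C$-contracting subgroup. Let $q$ be a $W$-ascending path from $v$, with $f_W(v)>N+2C+\delta$ and $\ell(q)>N+\delta$. Then
\begin{align*}
f_W(u)&=\min_{y\in\ball_v(\delta)}\big(f_W(y)+\d(y,u)\big)\quad\text{for }u\in\ball_{q_+}(N),\\
S_N(q_+,W)&=\{g\in S_{2\delta}(v,W)\mid\d(q_+,gq_+)\leq N\}.
\end{align*}
So $\lambda_N(q_+,W)$ is determined by $q$ and $\lambda_{2\delta}(v,W)$, by a rule that does not involve the subgroup.
\end{lem}

\begin{proof}
Extend $q$ backwards to a shortest path $p$ from $W$ to $q_+$. Let $p'$ be any shortest path from $W$ to a vertex $u\in\ball_{q_+}(N)$. By Lemma \ref{lem:contr}(a), $\d(p_-,p'_-)\leq N+2C$. Complete $p$ and $p'$ to a geodesic quadrilateral. The vertex $v$ is at distance greater than $\delta$ from the two added sides, so it is within distance $\delta$ of a vertex $y$ of $p'$. This gives the first formula.

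If $g\in S_N(q_+,W)$, take $p'=gp$. The vertices $y$ and $gv$ lie on $p'$ at distances $f_W(y)$ and $f_W(v)$ from its start, and these differ by at most $\delta$. Hence $\d(v,gv)\leq2\delta$. This gives one inclusion in the second formula, and the other is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Form futures with respect to $\lambda=\lambda_{2\delta}$. For each quasi-convex subgroup $K$ fix a contraction constant $C_K$, and call a left coset $W$ of $K$ \emph{far} if $f_W(1)>3\delta+2C_K$.

Let $W$ be far and let $q$ be a $W$-ascending path from $1$. Then $\lambda(q_+,W)$ is determined by $q$ and $\lambda_{8\delta}(1,W)$, by a rule that does not involve $K$. If $\ell(q)>3\delta$ this is Lemma \ref{lem:hyp}, and if $\ell(q)\leq3\delta$ it follows from the triangle inequality. As in Lemma \ref{lem:finite}, it follows that $\lambda_{8\delta}(1,W)$ determines $\Phi(1,W)$. So the futures $\Phi(1,W)$ of all far cosets of all quasi-convex subgroups form a finite set $\cS_\infty$, which depends only on $(G,X)$.

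Fix $K$. For $n>3\delta+2C_K$, let $\mathbf a_n(s)$ be the number of left cosets $W$ of $K$ with $f_W(1)=n$ and $\Phi(1,W)=s\in\cS_\infty$. For $1\leq L\leq n$, send a coset $W$ with $f_W(1)=n$ to the pair $(w,w^{-1}W)$, where $w$ labels the first $L$ edges of its preferred path. This is a bijection onto the pairs $(w,W')$ such that $\ell(w)=L$, $f_{W'}(1)=n-L$, and $p_w$ is $wW'$-descending and uses the least descending letter at each step. By ($\Phi$1) and ($\Phi$2), this last condition and the value of $\Phi(1,wW')$ are determined by $w$ and $\Phi(1,W')$, without reference to $K$.

Taking $L=1$, we obtain an integer matrix $\mathbf A_\infty$, indexed by $\cS_\infty$ and independent of $K$, such that $\mathbf a_{n+1}=\mathbf A_\infty\mathbf a_n$ for all large $n$. Put $Q_X(t)=\det(I-t\mathbf A_\infty)$.

Now fix $H$ as well, and keep the notation of the proof of (1). Put $\rho(W)=\nu(HW)/|\Min(W)|$ for $W\in\cW$, and $\rho(W)=0$ otherwise. By \eqref{eq:double}, for $n\geq R$ the number of double cosets of length $n$ is $\sum_{f_W(1)=n}\rho(W)$.

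For $W\in\cW$, the stabilizer of $W$ in $H$ is contained in $\Min(W)\subseteq\ball_1(R)$, so it equals $H\cap S_R(1,W)$. Hence, when $f_W(1)\geq R$, the number $\rho(W)$ is a function of $\lambda_R(1,W)$. Take $L=R+\delta+1$ and $n$ large. Lemma \ref{lem:hyp}, applied to $q=p_w^{-1}$, shows that $\rho(W)$ is a function of $w$ and $\Phi(1,w^{-1}W)$. So there is a rational vector $\mathbf u$ such that the number of double cosets of length $n$ is $\mathbf u^T\mathbf a_{n-L}$ for all large $n$. It follows that $Q_X(t)\sum_Dt^{|D|}$ is a polynomial.
\end{proof}

\section{Examples}

\subsection{Peripheral subgroups of relatively hyperbolic groups}
Let $G$ be hyperbolic relative to finitely many subgroups, each of which has an fftp Cayley graph. Then $G$ has an fftp Cayley graph \cite[Theorem 1.3]{AC}. Peripheral subgroups are contracting in every Cayley graph of $G$ \cite[Lemma 1.15]{Sisto}, so they have fellow projections by Lemma \ref{lem:contr}(a). Hence Theorem \ref{thm:C}(1) applies to any two peripheral subgroups.

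\subsection{Convex subgraphs of weakly modular graphs}
Weakly modular graphs include median graphs, Helly graphs and the $1$-skeleta of systolic complexes \cite{CCHO}. We use only the following property, due to Chepoi \cite{Chepoi}; see \cite[Chapter 2]{CCHO}. Any three vertices $u_1,u_2,u_3$ have an \emph{equilateral quasi-median}. This means that there are vertices $u_1',u_2',u_3'$ and an integer $k\geq0$ such that, for $i\neq j$,
$$\d(u_i',u_j')=k\qquad\text{and}\qquad\d(u_i,u_j)=\d(u_i,u_i')+k+\d(u_j',u_j).$$

\begin{cor}\label{cor:wm}
Let $\ga$ be a locally finite weakly modular graph, and let $G\leqslant\Aut(\ga)$ have finitely many orbits of vertices. If $Z$ is convex and has $G$-proper embeddings, then the three series of Theorem \ref{thm:A} are $\N$-rational.
\end{cor}

\begin{proof}
Let $z',v',u'$ be an equilateral quasi-median of vertices $z,v,u$. Then $\eps_z(v,u)=2\d(v,v')+k\geq\d(v,z')$, and $z'$ lies on a geodesic from $z$ to $u$. So the vertices of $\ga$ have $1$-stable intervals.

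Next let $u,v$ be adjacent, and let $z\in\pi_Z(v)$ and $y\in\pi_Z(u)$. Let $u',z',y'$ be an equilateral quasi-median of $u,z,y$. By convexity, $z'\in Z$. Moreover $\d(u,z')\leq\d(u,u')+k\leq\d(u,y)$, so $z'\in\pi_Z(u)$. Since $z'$ lies on a geodesic from $u$ to $z$, we get $\d(z,z')=\d(u,z)-f_Z(u)\leq2$. Thus $Z$ has $2$-fellow projections. Apply Lemma \ref{lem:stable}(2) and Theorem \ref{thm:A+}.
\end{proof}

Projections need not be bounded here. In the triangular tiling, a vertex at distance $n$ from a line has $n+1$ nearest points on it.

\subsection{A convex subgroup with irrational coset growth}\label{sec:counter}
We prove Theorem \ref{thm:D}(1). Let $F=F(a,b)$, with word length $|\cdot|$. Let $|u|_a$ and $|u|_b$ be the numbers of letters $a^{\pm1}$ and $b^{\pm1}$ in the reduced word $u$. Let $\varphi\colon F\to F$ be the homomorphism $a\mapsto a$, $b\mapsto b^2$, and put
$$\alpha(u)=2|u|_a+|u|_b,\qquad\text{so that}\qquad\alpha(u)+|\varphi(u)|=3|u|.$$
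In $G=F\times F$ take
$$X=\{(u,w)\neq(1,1)\mid|u|\leq1,\ \alpha(u)+|w|\leq3\},\qquad H=\{(u,\varphi(u))\mid u\in F\}.$$
The set $X$ is finite and symmetric, and
\begin{equation}\label{eq:norm}
|(u,w)|_X\leq n\quad\Longleftrightarrow\quad|u|\leq n\ \text{ and }\ \alpha(u)+|w|\leq3n.
\end{equation}
The forward implication holds because $|\cdot|$ and $\alpha$ are subadditive. For the converse, write $u=u_1\cdots u_n$, using its letters followed by copies of $1$, and cut $w$ into pieces of lengths at most $3-\alpha(u_i)$.

\begin{lem}
The subgroup $H$ is convex in $\ga(G,X)$.
\end{lem}

\begin{proof}
By \eqref{eq:norm}, $(u,\varphi(u))$ has length $n=|u|$. Let $(u_1,w_1)\cdots(u_n,w_n)$ be a geodesic word for it. Then $u_1\cdots u_n$ is the reduced word $u$. Also $|w_i|\leq3-\alpha(u_i)=|\varphi(u_i)|$, and these upper bounds add up to $|\varphi(u)|$. So equality holds for each $i$, and $w_1\cdots w_n$ is the reduced word $\varphi(u)$. Hence $w_i=\varphi(u_i)$ for all $i$.
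\end{proof}

\begin{lem}\label{lem:fftp}
The graph $\ga(G,X)$ is fftp.
\end{lem}

\begin{proof}
Let $(u_1,w_1)\cdots(u_n,w_n)$ be a non-geodesic word representing $(u,w)$. By \eqref{eq:norm}, $|u|\leq n-1$ and $\alpha(u)+|w|\leq3n-3$. We first shorten the two coordinates by a bounded number of moves, and then synchronize them again.

Let $U=u_1\cdots u_n$, a word in the letters $1,a^{\pm1},b^{\pm1}$, and put $\alpha(U)=\sum\alpha(u_i)$. Let $V$ be the concatenation of the reduced words $w_i$. A \emph{cancellation} in $U$ replaces two mutually inverse letters, separated only by $1$'s, by $1$'s. A cancellation in $V$ deletes two adjacent mutually inverse letters.

Since $|u|\leq n-1$, after at most one cancellation $U$ contains a letter $1$. Delete it. The quantity $\alpha(U)+\ell(V)$ is at most $3n$, and each cancellation lowers it by at least $2$. If no cancellation is possible, it equals $\alpha(u)+|w|$. So after at most two more cancellations we reach words $U'=u_1'\cdots u_{n-1}'$ and $V'$, representing $u$ and $w$, with
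$$\alpha(U')+\ell(V')\leq3n-3.$$

Put $m_i=\sum_{j\leq i}|w_j|$, $C_i=\sum_{j\leq i}(3-\alpha(u_j))$ and $C_i'=\sum_{j\leq i}(3-\alpha(u_j'))$. Then $0\leq m_i-m_j\leq C_i-C_j$ for $0\leq j\leq i$. Only boundedly many moves were made, so there is an absolute constant $k$ with the following properties:
\begin{itemize}
\item $|C_i-C_i'|\leq k$ for $i\leq n-1$, and $m_n-k\leq\ell(V')\leq m_n$;
\item prefixes of equal length of $U$ and $U'$, or of $V$ and $V'$, represent elements at distance at most $k$ in $F$.
\end{itemize}
Define $m_0'=0$ and, for $1\leq i\leq n-1$,
$$m_i'=\min\{m_{i-1}'+3-\alpha(u_i'),\ m_i+2k+3,\ \ell(V')\}.$$
Then $0\leq m_i'-m_{i-1}'\leq3-\alpha(u_i')$. Unwinding the recursion shows that $m_i'$ is the least of the numbers
$$\ell(V'),\qquad C_i',\qquad m_j+2k+3+C_i'-C_j'\quad(1\leq j\leq i).$$
The first two are at least $m_i-k$, and those of the third kind are at least $m_i+3$. Hence $|m_i'-m_i|\leq2k+3$. Moreover $C_{n-1}'\geq\ell(V')$ and $m_{n-1}+3\geq m_n\geq\ell(V')$, so $m_{n-1}'=\ell(V')$.

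Let $w_i'$ be the subword of $V'$ between positions $m_{i-1}'$ and $m_i'$. Then $(u_i',w_i')\in X\cup\{1\}$, and the product of these $n-1$ elements is $(u,w)$. Its $i$th partial product is within an absolute distance of the $i$th partial product of the original word. Omitting the trivial factors gives the required shorter path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
It remains to compute the number $b_n$ of vertices in the ball of radius $n$ of $\ga(G,H,X)$. The right cosets of $H$ are the distinct sets $H(1,w)$ with $w\in F$. By \eqref{eq:norm}, $H(1,w)$ lies in the ball if and only if some $g\in F$ satisfies
$$|g|\leq n\qquad\text{and}\qquad\alpha(g)+|\varphi(g)^{-1}w|\leq3n.$$
If $\varphi(g)$ is not a prefix of $w$, then deleting the last letter of $g$ does not increase $|\varphi(g)^{-1}w|$, because $\varphi$ sends letters to words of length at most $2$. So we may assume that $\varphi(g)$ is a prefix of $w$. The second inequality then reads
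$$|w|\leq3n+\eta(g),\qquad\text{where }\eta(g)=|g|_b-|g|_a.$$

Call $g\neq1$ a \emph{record} if $\eta(g)>\eta(g')$ for every proper prefix $g'$ of $g$. All $2\cdot27^n-1$ words of length at most $3n$ give cosets in the ball. A word $w$ of length $3n+j$, with $j\geq1$, does so if and only if it has a prefix $\varphi(g)$ where $g$ is a record, $\eta(g)=j$ and $|g|\leq n$. Such a $g$ is unique, since the $g$ with $\varphi(g)$ a prefix of $w$ are prefixes of one another. A given record $g$ arises in this way from $3^{3n+\eta(g)-|\varphi(g)|}=3^{3n-\alpha(g)}$ words $w$. Hence
$$b_n=2\cdot27^n-1+27^n\sum_{g\text{ record},\ |g|\leq n}3^{-\alpha(g)}.$$
Give a reduced word $g$ the weight $(3t)^{|g|_a}(9t)^{|g|_b}$, and let $P(t)$ be the total weight of the records. Then
$$\sum_{n\geq0}b_nt^n=\frac{2+P(t)}{1-27t}-\frac1{1-t}.$$

Reversing words, $P$ is also the weight of the non-empty reduced words all of whose non-empty prefixes have $\eta>0$. Let $E$ be the weight of the reduced words that begin with $b^{\pm1}$ and return to $\eta=0$ for the first time at their last letter. That letter is $a^{\pm1}$. Let $T_a$ and $T_b$ be the weights of the reduced words, possibly empty, that can follow $a$ and $b$ respectively. These are non-zero rational functions. Splitting a word that begins with $b^{\pm1}$ at its first return to $\eta=0$, if there is one, gives
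$$18t\,T_b=P+E\,T_a.$$

If we forget signs, the words counted by $E$ become the indecomposable Dyck words in $b$ (up) and $a$ (down). A Dyck word with $r$ occurrences of $ba$ has $2r$ maximal runs, so it comes from $4^r$ reduced words. An indecomposable Dyck word is either $ba$, or $bDa$ with $D$ a non-empty product of indecomposable ones. With $\tau=27t^2$ this gives $E=\tau\big(4+E/(1-E)\big)$, that is,
$$E^2-(1+3\tau)E+4\tau=0.$$
The discriminant is $(1-\tau)(1-9\tau)=(1-27t^2)(1-243t^2)$, which is not a square in $\Q(t)$. So $E$, $P$ and $\sum b_nt^n$ are algebraic of degree two over $\Q(t)$.
\end{proof}

\subsection{Double cosets of the diagonal}
The last example is a reformulation of the transcendence of conjugacy growth in free groups, due to Rivin \cite{Rivin}.

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Let $X'=\{(u,w)\neq(1,1)\mid|u|,|w|\leq1\}$, so that $|(u,w)|_{X'}=\max\{|u|,|w|\}$, and let $H'$ be the diagonal. In a non-geodesic word of length $n$, both coordinates represent elements of length less than $n$. Each coordinate can be shortened by at most one cancellation and the deletion of a letter $1$, as in Lemma \ref{lem:fftp}. So $\ga(G,X')$ is fftp.

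A geodesic between two points of $H'$ is geodesic in both coordinates, so $H'$ is convex. The projection of $(u,w)$ to $H'$ consists of the $(g,g)$ with $g$ within distance $1/2$ of the midpoint of $[u,w]$ in the Cayley tree of $F$. This midpoint moves by at most $1$ along an edge of $\ga(G,X')$. So $H'$ has $2$-bounded projections.

Sending $H'(u,w)H'$ to the conjugacy class of $u^{-1}w$ is a bijection. A class of cyclically reduced length $m$ corresponds to a double coset of length $\lceil m/2\rceil$. There are $3^m+O(1)$ cyclically reduced words of length $m$, of which $O(3^{m/2})$ are proper powers. So the number of such classes is asymptotic to $3^m/m$, and the number of double cosets of length $n$ is asymptotic to $\frac23\cdot9^n/n$. As $t$ increases to $1/9$, the series is therefore asymptotic to $\frac23\log\frac1{1-9t}$. An algebraic function has a Puiseux expansion at $1/9$ and cannot behave in this way.
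\end{proof}

\begin{thebibliography}{99}

\bibitem{Antolin} Y. Antol\'in, \emph{Counting subgraphs in fftp graphs with symmetry}, arXiv:1802.05213.

\bibitem{AC} Y. Antol\'in and L. Ciobanu, \emph{Finite generating sets of relatively hyperbolic groups and applications to geodesic languages}, Trans. Amer. Math. Soc. 368 (2016), 7965--8010.

\bibitem{ACT} G. N. Arzhantseva, C. H. Cashen and J. Tao, \emph{Growth tight actions}, Pacific J. Math. 278 (2015), 1--49.

\bibitem{AL} L. Asencio-Mart\'in and P. L\'opez-Larios, \emph{Groups with finitely many shortlex cones}, arXiv:2607.14036.

\bibitem{BR} J. Berstel and C. Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem{CalFuj} D. Calegari and K. Fujiwara, \emph{Counting subgraphs in hyperbolic graphs with symmetry}, J. Math. Soc. Japan 67 (2015), 1213--1226.

\bibitem{Cannon} J. W. Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata 16 (1984), 123--148.

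\bibitem{CCHO} J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. 268 (2020).

\bibitem{Chepoi} V. Chepoi, \emph{Classification of graphs by means of metric triangles}, Metody Diskret. Analiz. 49 (1989), 75--93.

\bibitem{Chinello} G. Chinello, \emph{Poincar\'e series of double coset representatives of Coxeter groups}, arXiv:2010.10796.

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{EIZ} D. B. A. Epstein, A. R. Iano-Fletcher and U. Zwick, \emph{Growth functions and automatic groups}, Experiment. Math. 5 (1996), 297--315.

\bibitem{Evetts} A. Evetts, \emph{Rational growth in virtually abelian groups}, arXiv:1808.06371.

\bibitem{GR} R. Gitik and E. Rips, \emph{On growth of double cosets in hyperbolic groups}, arXiv:1808.00802.

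\bibitem{Gromov} M. Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{HYZ} S. Han, W. Yang and Y. Zou, \emph{Counting double cosets with application to generic 3-manifolds}, arXiv:2307.06169.

\bibitem{Harpe} P. de la Harpe, \emph{Topics in geometric group theory}, University of Chicago Press, 2000.

\bibitem{Holt} D. F. Holt, \emph{Garside groups have the falsification by fellow-traveller property}, Groups Geom. Dyn. 4 (2010), 777--784.

\bibitem{Howarth} M. Howarth, \emph{Dyer groups have the falsification by fellow-traveller property}, arXiv:2602.18220.

\bibitem{NS} W. D. Neumann and M. Shapiro, \emph{Automatic structures, rational growth, and geometrically finite hyperbolic groups}, Invent. Math. 120 (1995), 259--287.

\bibitem{Redfern} I. D. Redfern, \emph{Automatic coset systems}, PhD thesis, University of Warwick, 1993.

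\bibitem{Rivin} I. Rivin, \emph{Growth in free groups (and other stories)---twelve years later}, Illinois J. Math. 54 (2010), 327--370.

\bibitem{Sisto} A. Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. 59 (2013), 165--181.

\end{thebibliography}

\end{document}
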